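\documentclass{llncs}

\usepackage{amsmath}

\newcommand{\Order}{\mathcal{O}}
\newcommand{\op}[1]{\textnormal{\texttt{#1}}}

\title{CRAM by Counting: A Short Proof for\\ Compressed Random Access Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
Jansson, Sadakane, and Sung showed that a string can be kept in space close
to its $k$-th order empirical entropy while short substrings are read, and
characters are replaced, in constant time.
We give a short, self-contained proof of their theorem, in the stronger form
that has no trade-off between update time and space.
The proof rests on a code that never looks at the frequencies in the current
string.
It counts how often each value has been written, and gives the value a
codeword one bit shorter whenever this count doubles.
\emph{Every subset} of the codewords so issued satisfies its own entropy
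bound, so a codeword that is overwritten can simply be forgotten.
\end{abstract}


\section{Introduction}

Large tables, images, and sequence collections are often highly redundant.
A program could hold much more of such data in main memory if it were able to
work on the compressed form directly.
The difficulty lies in writing: as the contents change, the code that was
chosen for them stops being a good one, and the new codewords do not fit in
the places of the old ones.

Formally, the task is to store a text $T[1..n]$ over an alphabet of
size~$\sigma$ in little more than $nH_k(T)$ bits, where $H_k$ is the $k$-th
order empirical entropy, under two operations:
\begin{itemize}
\item[$\bullet$] \op{access}$(T,i)$:
  Report the $\Theta(\log_\sigma n)$ characters (one machine word) starting
  at position~$i$.
\item[$\bullet$] \op{replace}$(T,i,c)$:
  Set $T[i]$ to the character~$c$.
\end{itemize}

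\noindent
\textbf{Static texts:}
Constant-time \op{access} alone was obtained by Sadakane and
Grossi~\cite{SG06}, Gonz\'alez and Navarro~\cite{GN06}, and Ferragina and
Venturini~\cite{FV07}.
The last two schemes use $nH_k(T)+\Order(\rho_k)$ bits, where
\[
  \rho_k \;=\; n\log\sigma\cdot\frac{k\log\sigma+\log\log n}{\log n}.
\]

\noindent
\textbf{Compressed Random Access Memory (CRAM):}
Jansson, Sadakane, and Sung~\cite{JSS12} gave this name to a structure with
both operations.
Their main theorem provides \op{replace} in $\Order(1/\epsilon)$ time for
$\Order((k+1)\epsilon n\log\sigma)$ further bits.
They also extended the structure to insertions and deletions
(see also~\cite{GRRV13,MN15}); we do not treat that extension.

\medskip

\noindent
\textbf{Later work:}
Grossi, Raman, Rao, and Venturini~\cite{GRRV13} removed the trade-off,
supporting both operations in constant time with a code based on frequency
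classes.
Recently, Blelloch, Hu, Kuszmaul, Li, and Zhou~\cite{BHKLZ26} gave a
randomized constant-time structure whose space is nearly optimal with respect
to $H_0$, even for low entropies and very large alphabets.
It is built in four layers, and uses small B-trees, deamortized rebuilding,
and placeholder symbols that bridge the time between rebuilds.

\subsection{Our contributions}

We use the model of~\cite{JSS12}.
The machine is a word RAM with word size $w=\Theta(\log n)$, on which any $w$
adjacent bits can be read or written in constant time.
Space is measured by the highest address currently in use, so gaps in the
memory are paid for.
The input text is packed, with $\lceil\log\sigma\rceil$ bits per character.
Logarithms are binary, $n$ exceeds a suitable constant, and
$2\le\sigma\le n$.\footnote{The construction in~\cite{JSS12} also assumes
$\sigma<n$. Some such restriction is necessary: for $\sigma=n^2$, most texts
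need about $2n\log n$ bits, whereas $nH_0(T)\le n\log n$.}
We prove:

\begin{theorem}\label{th:main}
For a text $T[1..n]$ over an alphabet of size~$\sigma$, one can build in
$\Order(n\log\sigma/\log n)$ time a deterministic data structure that supports
\op{access} and \op{replace} in $\Order(1)$ worst-case time.
After any sequence of operations it occupies $nH_k(T)+\Order(\rho_k)$ bits,
for all $k\ge0$ simultaneously, where $T$ is the current text.
\end{theorem}

The hidden constants do not depend on $k$ or $\sigma$.
Weakening the bounds gives the main theorem of~\cite{JSS12}:

\begin{corollary}[{\cite[Theorem~1]{JSS12}}]
Fix $\epsilon>0$.
With $\Order(n\log\sigma/\log n)$ preprocessing time, $\Order(1)$ time for
\op{access}, and $\Order(1/\epsilon)$ time for \op{replace}, the text can be
kept in
\[
  nH_k(T)+\Order\left(n\log\sigma\left((k+1)\epsilon+
  \frac{k\log\sigma+\log\log n}{\log n}\right)\right)
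\]
bits, for all $0\le k<\log_\sigma n$ simultaneously.
\end{corollary}

Since constant update time is known from~\cite{GRRV13}, our contribution is
the proof.
The earlier structures maintain the frequencies in the text and adapt a code
to them (Table~\ref{tbl:comparison}).
They must then show that the code does not lag too far behind.
Our code depends only on how many times each value has been \emph{written}.
The surviving copies of a value were written at different counts, and this
fact alone gives the entropy bound (Theorem~\ref{th:code}).
Thus nothing is sorted, no count is decremented, no individual codeword is
recycled, and the entropies of two texts are never compared.
There are no super-blocks either.
The proof uses no outside result, and it includes the memory management.

\begin{table}[tb]
\caption{How the code is maintained in structures with constant-time
\op{access}.}
\label{tbl:comparison}
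\centering\footnotesize
\begin{tabular}{l@{\quad}l@{\quad}l}
\op{replace} & Maintenance of the code & Ref. \\ \hline
$\Order(1/\epsilon)$ & rebuilt in every phase from sorted frequencies
  & \cite{JSS12} \\
$\Order(1)$ & values move up and down between frequency classes
  & \cite{GRRV13} \\
$\Order(1)$ w.h.p. & rebuilt at checkpoints, with placeholders in between
  & \cite{BHKLZ26} \\
$\Order(1)$ & increment a counter; append to a list when it doubles
  & Here \\ \hline
\end{tabular}
\end{table}

Several ingredients are borrowed.
Blocking and the argument for Lemma~\ref{lem:block} come from the static
schemes~\cite{FV07,GN06}.
Re-encoding a little of the text at every update is from~\cite{JSS12}.
Tying codeword lengths to power-of-two frequency classes, with several
codewords for one value, is the idea of~\cite{GRRV13}, the closest earlier
work; the placeholders of~\cite{BHKLZ26} play a similar role.
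Summing codeword lengths to a factorial is familiar from adaptive
coding~\cite{Gagie07}.
Finally, the statement of Theorem~\ref{th:memory} is essentially
\cite[Theorem~6]{JSS12}.
We give it a shorter proof from standard tools: storing records of equal size
together~\cite{Munro86}, paging (see, e.g.,~\cite{LLYZ23}), and moving a page
gradually~\cite{JSS12}.

\subsection{Organization of the paper}

Section~\ref{sec:preliminaries} recalls empirical entropy and outlines the
original proof.
Section~\ref{sec:code} presents the code, and Section~\ref{sec:memory} shows
how to store codewords whose lengths change.
Section~\ref{sec:cram} combines the two to prove Theorem~\ref{th:main}, and
Section~\ref{sec:conclusion} concludes.


\section{Preliminaries}\label{sec:preliminaries}

\subsection{Empirical entropy}

Let ${\cal A}$ be the alphabet and fix $k\ge0$.
For $s\in{\cal A}^k$, let $p(c\mid s)$ be the fraction of $c$'s among the
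characters that directly follow an occurrence of $s$ in~$T$.
If there are no such characters, let $p(c\mid s)=1/\sigma$.
The \emph{$k$-th order empirical entropy} is given by
\begin{equation}\label{eq:Hk}
  nH_k(T)\;=\;\sum_{i=k+1}^{n}\log\frac{1}{p(T[i]\mid T[i-k..i-1])}.
\end{equation}
This is the usual definition, summed by position instead of by context.

Given a length $\ell$, let $m=\lfloor n/\ell\rfloor$.
The \emph{blocks} of $T$ are $T_i=T[(i-1)\ell+1..i\ell]$ for $1\le i\le m$.

\begin{lemma}\label{lem:block}
For every $T$ and $k$, there is a probability distribution $P$ on
${\cal A}^\ell$ with
$\sum_{i=1}^m\log(1/P(T_i))\le nH_k(T)+mk\log\sigma$.
\end{lemma}

\begin{proof}
Draw the first $\min\{k,\ell\}$ characters uniformly, and each later one from
$p(\cdot\mid s)$, where $s$ consists of the preceding $k$ characters.
The uniform characters contribute at most $k\log\sigma$ per block to the sum.
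Every other character contributes its own term of~\eqref{eq:Hk}, and all terms
of~\eqref{eq:Hk} are non-negative.
\qed
\end{proof}

\subsection{Review of Jansson, Sadakane, and Sung's data structure}

This outline is for comparison only.
The structure of~\cite{JSS12} encodes each block by its frequency rank, as
in~\cite{FV07}, and divides the updates into phases.
During a phase it tracks the current frequencies, sorts an earlier snapshot of
them to prepare a future code, and converts the text from one older code to
another.
The conversion treats groups of blocks in order of their encoded lengths.
Every code in use was therefore designed for an outdated text.
To control the loss, the authors prove that one edit changes $nH_k$ by
$\Order((k+1)\log n)$, using a continuity bound for entropy.
This is the source of the term $(k+1)\epsilon$.
The codewords are held in two nested memory managers, each based on linked
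lists of segments.


\section{Codes from doubling counters}\label{sec:code}

A \emph{coder} serves at most $M=2^d$ calls \op{encode}$(x)$, where
$x\in\{0,\dots,u-1\}$ and $d,\log u=\Order(w)$.
It has lists $D_0,\dots,D_d$, initially empty, and for each value $x$ a counter
$F[x]$, initially zero, and a codeword $C[x]$.
A call \op{encode}$(x)$ does the following:
\begin{enumerate}
\item Increment $F[x]$.
\item If $F[x]$ is a power of two, say $2^j$, append $x$ to $D_j$.
  Set $C[x]$ to the position of $x$ in $D_j$, counted from zero and written
  with exactly $d-j$ bits.
\item Return $C[x]$.
\end{enumerate}
Each member of $D_j$ accounts for at least $2^j$ calls.
Hence $|D_j|\le2^{d-j}$, and the position in Step~2 fits in $d-j$ bits.
Codewords are always stored with their lengths, and a codeword $y$ of
length~$|y|$ is decoded as $D_{d-|y|}[y]$.
As the lists only grow, old codewords remain valid.

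We reserve $u$ entries for each list.
For each $x$ we also record how many lists contain it, which is the only $j$
that Step~2 has to test.
Then encoding and decoding take $\Order(1)$ time, the coder occupies a fixed
region of $\Order(uw^2)$ bits, and its initial state consists of zeros.

\begin{theorem}\label{th:code}
Select any subset of the calls made to a coder, and let $x_1,\dots,x_r$ be
their arguments.
For every probability distribution $Q$ on the values with all $Q(x_i)>0$, the
codewords returned by these calls have total length at most
\[
  \sum_{i=1}^r\log\frac{1}{Q(x_i)}\;+\;3M .
\]
\end{theorem}

\begin{proof}
A call that raises $F[x]$ to $c$ returns $d-\lfloor\log c\rfloor\le\log(2M/c)$
bits.
Suppose that $f\ge1$ selected calls have argument~$x$, and put $q=Q(x)$.
Their values of $c$ are distinct positive integers, whose product is at
least~$f!$.
So together they return at most
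\[
  \log\frac{(2M)^f}{f!}
  \;=\; f\log\frac1q+\log\frac{(2Mq)^f}{f!}
  \;\le\; f\log\frac1q+2Mq\log e
\]
bits, because $z^f/f!\le e^z$ for $z\ge0$.
Now sum over $x$ and use $2\log e<3$.
\qed
\end{proof}


\section{Memory management}\label{sec:memory}

We need an array $B[1..m]$ of non-empty binary strings of at most $b$ bits
each, initially undefined, with two operations:
\begin{itemize}
\item[$\bullet$] \op{read}$(i)$: Return $B[i]$ and its length.
\item[$\bullet$] \op{write}$(i,y)$: Set $B[i]$ to the string $y$.
\end{itemize}

\begin{theorem}\label{th:memory}
Let $b=\Theta(\log m)$ and $b=\Order(w)$.
Such an array can be initialized in $\Order(m)$ time and kept in
$\sum_i|B[i]|+\Order(m\log b)$ consecutive bits, starting at a fixed address,
with \op{read} and \op{write} in $\Order(1)$ worst-case time.
\end{theorem}

\begin{proof}
\emph{Stacks.}
Divide the indices into groups of $b^4$ consecutive ones.
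The \emph{record} of $i$ consists of $B[i]$ and the number of $i$ within its
group, written with $\lceil4\log b\rceil$ bits.
Records of the same group and the same length are concatenated into a
\emph{stack}.
There are $Z=b\lceil m/b^4\rceil$ stacks, so $Zb^3=\Order(m)$.
Their total length is $L=\sum_i|B[i]|+\Order(m\log b)$.
A directory of $\Order(m\log b)$ bits gives the height of each stack and, for
each~$i$, the length of $B[i]$ and the position of its record in its stack.
This suffices for \op{read}.

A \op{write} first removes the old record, if there is one: it overwrites it
with the top record of the same stack, and pops that stack.
The number in the moved record tells us which directory entry to correct.
It then pushes the new record onto the appropriate stack and notes it in the
directory.

\smallskip\noindent
\emph{Pages.}
Cut every stack into \emph{pages} of $b^3$ bits, the last one possibly
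incomplete.
Pages are stored in \emph{frames} $1,\dots,K$ of $b^3$ bits each, which follow
all the fixed-size tables in memory.
A stack has $\Order(b^2)$ pages, so a fixed table of $\Order(b^3)$ bits can
list their frames; this is $\Order(m)$ bits in all.
A record meets at most two pages and is thus reached in constant time.

Every occupied frame has a pointer back to its page-table entry, and the other
frames form a doubly-linked \emph{free list}.
A pop that empties a page puts its frame at the front of this list.
A push that needs a new page takes the frame at the front or, if the list is
empty, creates one by incrementing~$K$.

\smallskip\noindent
\emph{Releasing memory.}
It remains to make $K$ shrink when $L$ does.
Divide the writes into \emph{rounds} of~$b^2$.
A round is \emph{active} as long as the free list has been non-empty ever since
the round began.
During this time $K$ does not change, and neither does the last frame $E$ of
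the free list.
While the round is active, we copy the next $b$ bits of frame $K$ to $E$ after
each write, and we repeat in $E$ every change made to frame~$K$.
If the round is still active at its end, $E$ is an exact copy of frame~$K$,
and we release frame~$K$ as follows.
If it is free, we unlink it.
Otherwise we unlink $E$ and, using the back pointer, let $E$ take over the page
in frame~$K$.
In both cases we decrement~$K$.
All of this costs constant time per write.

Consider the waste $W=Kb^3-L$, which is initially zero.
Whenever the free list is empty, $W\le Zb^3$, as each stack has at most one
incomplete page.
A write that leaves the list non-empty has created no frame, since its push
comes last.
It lowers $L$ by at most~$b$, so it raises $W$ by at most~$b$.
Hence a round that stays active does not raise $W$: it adds at most
$b^2\cdot b$ and releases~$b^3$.
Any other round ends with $W\le(Z+1)b^3$, as one sees by counting from the last
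moment at which the list was empty.
By induction, $W\le(Z+1)b^3$ between rounds, and so
$W\le(Z+2)b^3=\Order(m)$ after every write.

The frames therefore occupy $L+\Order(m)$ bits.
In particular $K=\Order(m/b^2)$, so the links and back pointers fit in a fixed
table of $\Order(m)$ bits.
Initialization only clears the fixed tables.
\qed
\end{proof}


\section{A simple data structure for the CRAM}\label{sec:cram}

We now prove Theorem~\ref{th:main}.
Let $\lambda=\lceil\log\sigma\rceil$ and
$\ell=\lceil(\log n)/(4\lambda)\rceil=\Theta(\log_\sigma n)$.
There are $m=\lfloor n/\ell\rfloor=\Theta(n\log\sigma/\log n)$ blocks of
$\ell\lambda$ bits each.
The fewer than $\ell$ characters left over are kept in $\Order(1)$ words, where
they are read and replaced directly.

We have $2^{\ell\lambda}\le2m$.
Indeed, if $\ell=1$ then $2^\lambda<2\sigma\le2n=2m$, and if $\ell>1$ then
$\ell\lambda<\frac12\log n$.
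To make the coders small for every alphabet, we keep the last
$\lceil2\log\log n\rceil$ bits of each block, its \emph{tail}, in a plain array.
Only the rest of block $T_i$, its \emph{head} $x_i$, is encoded.
There are $u\le2m/\log^2n$ possible heads.

We use three coders for heads, numbered $0,1,2$, with
$d=\lceil\log(2m)\rceil$.
Thus $2m\le M<4m$, and each coder occupies $\Order(uw^2)=\Order(m)$ bits.
The codewords go into the array $B$ of Theorem~\ref{th:memory}, with $b=d+2$,
which is placed last in memory.

The algorithm works in phases $j=0,1,2,\dots$, and remembers only $j\bmod3$.
It has two constant-time subroutines:
\begin{itemize}
\item[$\bullet$]
To \emph{store} block $i$, save its tail and call \op{encode}$(x_i)$ on coder
$j\bmod3$.
Write the two-bit number of this coder, followed by the codeword, to~$B[i]$.
\item[$\bullet$]
To \emph{load} block $i$, read $B[i]$, decode it with the coder that it names,
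and attach the tail.
\end{itemize}

\subsection{Preprocessing}

Clear the coders, initialize $B$, and store blocks $1,\dots,m$.
This is phase~$0$.
It takes $\Order(m)=\Order(n\log\sigma/\log n)$ time.

\subsection{Algorithm for \texttt{access}}

The requested substring meets $\Order(1)$ blocks.
Load them and extract the substring by shifts, in constant time.

\subsection{Algorithm for \texttt{replace}}

Each phase $j\ge1$ consists of $m$ replacements inside blocks.
The $t$-th of them is carried out in constant time as follows:
\begin{enumerate}
\item Load the block containing the given position, change the character, and
  store the block.
\item Load block $t$ and store it again.
\item Set the next $\Order(1)$ bits of coder $(j+1)\bmod3$ to zero, so that
  all of it is cleared after $m$ such steps.
\end{enumerate}

Every block is stored at least once in every phase.
So during phase~$j$, each entry of $B$ was written in phase $j-1$ or~$j$.
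The coders of these two phases are not touched by Step~3, and hence every load
is correct.
Also, each phase begins with a cleared coder and calls it at most $2m\le M$
times, as Section~\ref{sec:code} requires.

\subsection{Space analysis}

Consider the current text $T$ and any $k\ge0$.
Take $P$ from Lemma~\ref{lem:block}, and let $Q$ be the distribution of the
head of a block drawn from~$P$.
Then $Q(x_i)\ge P(T_i)>0$ for all~$i$.
The codewords now in $B$ were returned by $m$ distinct calls, with arguments
$x_1,\dots,x_m$, made in at most two phases.
Applying Theorem~\ref{th:code} to the coder of each of these phases, and adding
the two-bit coder numbers, we get
\[
  \sum_{i=1}^m|B[i]|
  \;\le\;\sum_{i=1}^m\log\frac1{Q(x_i)}+6M+2m
  \;\le\; nH_k(T)+mk\log\sigma+\Order(m).
\]
The tails, the coders, and the overhead in Theorem~\ref{th:memory} add
$\Order(m\log\log n)$ bits.
Since $m=\Order(n\log\sigma/\log n)$, the total is $nH_k(T)+\Order(\rho_k)$.
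The data structure does not depend on~$k$, so the bound holds for all $k$ at
once.
This proves Theorem~\ref{th:main}.
\qed


\section{Concluding remarks}\label{sec:conclusion}

A CRAM does not need to know the statistics of the text that it holds.
By Theorem~\ref{th:code}, whichever codewords survive the updates are short
enough for the text that they spell.
Blocks are re-encoded only so that an old coder can be discarded, and for this
purpose one block per update, in any fixed order, is enough.

The structure spends $\Order(\log\log n)$ extra bits on each block even when
the text is almost constant.
It would be interesting to know whether doubling counters can also simplify
the construction of~\cite{BHKLZ26}, whose redundancy is much smaller for such
texts.


\end{document}
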